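\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}
\thispagestyle{empty}
\begin{center}
\LARGE\bf On nematic liquid crystals with Cartan torsion of fixed shape
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
The Cartan torsion of a twisted nematic is the same at all points up to a rotation and a scale factor. We determine all 3D director fields with this property, which are the quasi-uniform distortions of Pedrini and Virga. In Euclidean space they are teleparallel, with the single exception of the hedgehog, and they are given locally in closed form by an arbitrary spherical curve and an arbitrary function. Those that fill space are heliconical, so their torsion is necessarily helical. In spherical and hyperbolic space every such field is uniform, a pure splay or a pure bend. Geodesics of test particles in the space-filling textures are obtained without a small-angle approximation.
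\end{abstract}
\begin{center}
PACS numbers: 61.30.-v, 02.40.-k
\end{center}
\newpage

Non-Euclidean geometry has a long history in the theory of ordered media. Katanaev and Volovich \cite{KV} described defects in solids by Riemann-Cartan geometry. Sethna, Wright and Mermin \cite{SWM} showed that the double twist of the blue phases fits on the three-sphere, and Dubois-Violette and Pansu \cite{DP} described these phases with a constant torsion. Garcia de Andrade \cite{GA} proposed a teleparallel description of nematics. For the pure twist texture he found a helical torsion, and he computed geodesics for small twist angles.

Later work asks which textures are possible when the distortion is prescribed. The director gradient splits into splay, twist, bend and biaxial splay \cite{MA,Se}, and a texture is called \emph{uniform} when these modes are constant. Virga \cite{Vi} proved that the uniform textures of $\RR^3$ are the heliconical ones of constant pitch. Da Silva and Efrati \cite{SE} classified the uniform textures of $S^3$ and $H^3$. Pure modes were studied in \cite{SMS,SBE}.

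Pedrini and Virga \cite{PV1} called a texture \emph{quasi-uniform} when the modes are only in constant ratios. They gave the hedgehog and the planar spirals as examples. Pollard and Alexander \cite{PA} used Lie algebras to obtain compatibility conditions and further examples, among them heliconical fields of variable pitch. The question of which other quasi-uniform fields exist is raised in \cite{PV2} and solved there for planar fields, and fields on surfaces are studied in \cite{PV3}. To our knowledge the three-dimensional problem has remained open.

In this letter we solve it in all three spaces of constant curvature, with no assumption of symmetry or of elastic equilibrium. Quasi-uniformity means exactly that the Cartan torsion of the director has a fixed shape. Theorem 1 lists all local solutions, and Theorem 2 lists those that fill $\RR^3$, with or without point defects. For this class the teleparallelism postulated in \cite{GA} becomes a consequence, and the helical torsion found there in one example is the only kind that can fill space.

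Let us first build the geometry. Let $n$ be a smooth non-parallel unit vector field on a connected open set $U$ of an oriented 3D space of constant curvature $K$, with Levi-Civita connection $\nabla$. To avoid linearising in the strain we use the connection
\begin{equation}
D_XY=\nabla_XY+(Y\cdot\nabla_Xn)\,n-(n\cdot Y)\,\nabla_Xn ,
\label{D}
\end{equation}
and we return to the strain metric of \cite{GA} at the end. This connection preserves the metric, satisfies $Dn=0$ and is even in $n$. Its torsion is
\begin{equation}
T(X,Y)=(n\cdot X)\nabla_Yn-(n\cdot Y)\nabla_Xn+(Y\cdot\nabla_Xn-X\cdot\nabla_Yn)\,n .
\label{T}
\end{equation}
We regard an oriented orthonormal frame as an isometry $R$ from $\RR^3$ to the tangent space, and call it adapted if $Re_3=n$. The torsion has \emph{fixed shape} if at every point its components in some adapted frame are a multiple of one constant tensor. For $Y\perp n$ we have $T(n,Y)=\nabla_Yn+(Y\cdot\nabla_nn)n$, so $T$ and the map $\nabla n:X\mapsto\nabla_Xn$ determine each other linearly. Fixed shape is therefore equivalent to quasi-uniformity,
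\begin{equation}
\nabla n=f\,RAR^{-1},
\label{qu}
\end{equation}
where $A:\RR^3\to e_3^\perp$ is a constant non-zero linear map. The factor $f$ may vanish or change sign. The texture is uniform when $|f|$ is constant. Identifying $e_3^\perp$ with $\mathbb C$, we write
\begin{equation}
Av=\alpha\zeta+\beta\bar\zeta+b\,v_3,\qquad \zeta=v_1+iv_2 .
\label{A}
\end{equation}
The splay is $2f\,{\rm Re}\,\alpha$, the twist is $2f\,{\rm Im}\,\alpha$, the biaxial splay is $|f\beta|$ and the bend is $|fb|$.

We work locally in the open set $U^*$ where $\nabla n\neq0$. There $f$ and $R$ can be chosen smooth. Indeed, in any smooth adapted frame the matrix of $\nabla n/|\nabla n|$ is a smooth map into the orbits of $\pm A/|A|$ under rotations about $e_3$. These two orbits are equal or disjoint, and each is a point or an embedded circle, so the map lifts locally to a smooth rotation angle.

Let $\sigma^i$ be $f$ times the coframe dual to $R$. Define $\Omega$ by $\nabla(Rv)=R(\Omega\times v)$ for constant $v$, and put $\mu=-df/f$ and $\kappa=K/f^2$. Cartan's structure equations become
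\begin{align}
d\sigma^i&=-\mu\wedge\sigma^i-\epsilon_{ijk}\,\Omega^j\wedge\sigma^k,\qquad d\mu=0,\qquad d\kappa=2\kappa\mu,
\label{S1}\\
d\Omega^i&=-\tfrac12\epsilon_{ijk}\,(\Omega^j\wedge\Omega^k+\kappa\,\sigma^j\wedge\sigma^k),
\label{S2}
\end{align}
and condition (\ref{qu}) becomes
\begin{equation}
\Omega\times e_3=A\sigma,\qquad\text{that is,}\qquad\Omega^2=(A\sigma)_1,\quad\Omega^1=-(A\sigma)_2 .
\label{con}
\end{equation}
The only connection form of $D$ in this frame is $\psi=\Omega^3$, so its curvature is $d\psi$. For $K=0$ this equals $-\Omega^1\wedge\Omega^2$, which is the Mermin-Ho relation \cite{MH}. Thus a Euclidean texture is teleparallel exactly when $\nabla n$ has rank at most one. We treat three cases in turn: $A$ of rank one, $A$ of rank two without bend, and $A$ of rank two with bend.

\medskip
Suppose first that \emph{$A$ has rank one}. After a constant rotation of the frame and a constant rescaling of $f$, we have $Av=(a\cdot v)e_1$ with $|a|=1$.

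Let $K=0$. By the constant rank theorem $n=\gamma(s(x))$, where $\gamma$ is a unit-speed arc on the unit sphere. Orienting it suitably, we get from (\ref{qu}) that $R=(\gamma',\gamma\times\gamma',\gamma)$ and $\nabla s=f\nu(s)$, where
\begin{equation}
\nu=a_1\gamma'+a_2\,\gamma\times\gamma'+a_3\gamma .
\label{nu}
\end{equation}
The differential of $\nu(s)\cdot x$ is $(1/f+\nu'\cdot x)\,ds$, so this quantity is a function $p(s)$. Hence
\begin{equation}
n=\gamma(s),\qquad \nu(s)\cdot x=p(s),\qquad \frac1f=p'(s)-\nu'(s)\cdot x .
\label{sol}
\end{equation}
Conversely, choose any $a$, $\gamma$ and $p$. Near a solution of $\nu\cdot x=p$ with $p'\neq\nu'\cdot x$, the implicit function theorem gives $s(x)$ with $\nabla s=f\nu$, and (\ref{qu}) holds. The director is constant on each plane of a one-parameter family. Its splay, twist, bend and biaxial splay are
\begin{equation}
fa_1,\qquad -fa_2,\qquad |fa_3|,\qquad \tfrac12|f|\sqrt{a_1^2+a_2^2}.
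\label{modes}
\end{equation}

Now let $K\ne0$. Here $\Omega^1=0$ and $\Omega^2=a\cdot\sigma$, so (\ref{S2}) gives
\begin{equation}
\Omega^2\wedge\psi=-\kappa\,\sigma^2\wedge\sigma^3,\qquad d\Omega^2=-\kappa\,\sigma^3\wedge\sigma^1 .
\label{r1}
\end{equation}
Wedging the first equation with $\Omega^2$ gives $a_1=0$. Then (\ref{S1}) yields
\[
d\Omega^2=-\mu\wedge\Omega^2-a_2\,\psi\wedge\sigma^1+a_3\,\Omega^2\wedge\sigma^1 ,
\]
and so $\Omega^2\wedge d\Omega^2=\kappa a_2\,\sigma^1\wedge\sigma^2\wedge\sigma^3$ by the first equation of (\ref{r1}). The second equation gives the same expression with the opposite sign. Therefore $a_2=0$ and the texture is a pure bend. This means that $\nabla_Xn=0$ for all $X\perp n$, or equivalently that $n$ is normal to a foliation by totally geodesic surfaces. Every such normal field satisfies (\ref{qu}).

\medskip
Suppose next that \emph{$A$ has rank two and $b=0$}. The director lines are then Riemannian geodesics. The restriction $B$ of $\nabla n$ to $n^\perp$ obeys the Riccati equation $\nabla_nB=-B^2-K$. We separate its complex-linear and antilinear parts, as in the optical equations of Sachs \cite{Sa}, and keep only the modulus of the antilinear part of $B$. With $f'=\nabla_nf$ this gives
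\begin{equation}
\alpha f'=-(\alpha^2+|\beta|^2)f^2-K,\qquad |\beta|f'=-2|\beta|\,({\rm Re}\,\alpha)f^2 .
\label{ric}
\end{equation}
If $\beta\ne0$ or ${\rm Im}\,\alpha\neq0$, then $f'=-2({\rm Re}\,\alpha)f^2$, by the second equation or by the imaginary part of the first. Substitution in the first gives
\begin{equation}
(|\alpha|^2-|\beta|^2)f^2=K .
\end{equation}
The left side is $\det B\ne0$. So this is impossible for $K=0$, and it makes $f$ constant for $K\neq0$.

There remains the pure splay, where $\nabla n$ is a multiple of the projection on $n^\perp$. This says that $n$ is locally the unit normal of a family of parallel, totally umbilic surfaces. For $K=0$ these are concentric spheres, and $n$ is the hedgehog
\begin{equation}
n=\pm\frac{x-x_0}{|x-x_0|}.
\label{hog}
\end{equation}

\medskip
Suppose finally that \emph{$A$ has rank two and $b\neq0$}. This is the generic case. We shall show that it cannot occur for $K=0$, and that it forces $f$ to be constant for $K\ne0$. We normalise $b=1$.

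Consider triples $X=(v,m,\omega)\in\RR^3\oplus\RR\oplus\RR^3$, write $\ev X=v$, and set
\begin{equation}
[X,X']_\kappa=(mv'+\omega\times v'-m'v-\omega'\times v,\ 0,\ \omega\times\omega'+\kappa\,v\times v').
\end{equation}
For $\kappa=0$, when we omit the subscript, this is the Lie algebra of translations, dilations and rotations of $\RR^3$. By (\ref{S1}) and (\ref{S2}), the form $\Theta=(\sigma,\mu,\Omega)$ satisfies
\begin{equation}
d\Theta(\xi,\xi')=-[\Theta\xi,\Theta\xi']_\kappa .
\label{MC}
\end{equation}
By (\ref{con}) it takes values in the five-dimensional space
\[
V=\{(v,m,\omega):\ Av=\omega\times e_3\}.
\]
The obstruction comes from the following algebraic fact.

\medskip
\noindent{\bf Lemma.} {\it If $A$ has rank two and $b\ne0$, there are no subspaces $P\subset W\subset V$ with $\dim P\ge2$, $\ev W=\RR^3$ and $[P,W]\subset W$.}

\medskip
To prove it, assume that such subspaces exist and put $\hh=\{X\in W:[X,W]\subset W\}$. By the Jacobi identity this is a subalgebra, and it contains $P$. Since $A$ has rank two and $\ev W=\RR^3$, the rotation parts $\omega$ of the elements of $W$ fill at least a plane.

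The algebra $\hh$ contains no translation $(k,0,0)$ with $k\ne0$. For such an element we would have $\ker A=\RR k$. Its bracket with any $(v,m,\omega)\in W$ would lie in $V$, giving $mk+\omega\times k\in\RR k$. Every $\omega$ would then be parallel to $k$, which is false.

We claim that there is a vector $c$ such that
\begin{equation}
(c,1,0)\in W,\qquad(\omega\times c,0,\omega)\in W\quad\text{for all }\omega\in\RR^3 .
\label{claim}
\end{equation}
Assume first that $\hh$ has a non-zero element without rotation part. We may scale it to $X_0=(c,1,0)$. Since $\dim\hh\geq2$ and $\hh$ has no translations, another of its elements has rotation part $\omega_1\ne0$. The rotation parts of $W$ form a space of dimension at least two that contains $\omega_1$ and is invariant under $\omega_1\times$, so they fill $\RR^3$. For $X=(v,m,\omega)\in W$ we have
\[
X-[X_0,X]-mX_0=(\omega\times c,0,\omega),
\]
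which proves (\ref{claim}) in this case.

Otherwise the rotation part embeds $\hh$ in $so(3)$. As $so(3)$ has no two-dimensional subalgebra, $\hh\cong so(3)$. Then $m=0$ on $\hh=[\hh,\hh]$, and $v$ is a one-cocycle as a function of $\omega$. By Whitehead's lemma, one-cocycles of a semisimple algebra in a finite-dimensional module are coboundaries, so $\hh=\{(\omega\times c,0,\omega)\}$ for some $c$. In particular $\ev\hh\neq\RR^3$ and $W\ne\hh$. An invariant complement of $\hh$ in $W$ has dimension one or two, so $so(3)$ acts trivially on it. An element that commutes with $\hh$ has zero rotation part and $v=mc$. This proves (\ref{claim}) again.

Since $W\subset V$, (\ref{claim}) gives $Ac=0$ and $A(\omega\times c)=\omega\times e_3$ for all $\omega$. The second relation shows that $c\ne0$ and, on taking $\omega=c$, that $c$ is parallel to $e_3$. Hence $b=Ae_3=0$. This contradiction proves the Lemma.

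Let us now find how far $A$ determines $\Theta$. We identify tangent vectors with vectors $v\in\RR^3$ through $\sigma$ and write $\Theta=L\sigma$. Here $L(x):\RR^3\to V$ is linear and $\ev Lv=v$. As $d\Theta$ also takes values in $V$, equation (\ref{MC}) requires
\begin{equation}
[Lv,Lv']_\kappa\in V\qquad\text{for all }v,v'.
\label{lin}
\end{equation}
Two such maps $L$ differ by a map into the abelian algebra $\mathfrak k=\{(0,m,re_3)\}$. Hence (\ref{lin}) is an inhomogeneous \emph{linear} system, with constant coefficients, for the pair $(L,\kappa)$.

Let $J=e_3\times$, and put
\[
C=AJ-JA=-i(2\beta\bar\zeta+b\,v_3).
\]
For $X\in V$ with $\ev X=v$, the map $(v,m,\omega)\mapsto Av-\omega\times e_3$ sends $[(0,m,re_3),X]$ to $(mA+rC)v$. So the differences $(0,\rho_1,\rho_2e_3)$ of solutions of (\ref{lin}) with equal $\kappa$ are given by the real covectors $\rho_1,\rho_2$ satisfying
\begin{equation}
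\rho_1\wedge A+\rho_2\wedge C=0 .
\label{hom}
\end{equation}

The complex covectors $A$ and $C$ are independent. Otherwise the $v_3$ terms would give $C=-iA$, so that $\alpha=\beta=0$ and $A$ would have rank one. Wedging (\ref{hom}) with $C$ and with $A$ then shows that $\rho_1$ and $\rho_2$ lie in the complex span of $A$ and $C$.

This span does not contain two independent real covectors. If it did, a real vector $k\ne0$ would satisfy $Ak=Ck=0$, whence $Jk\in\ker A=\RR k$. This forces $k$ to be parallel to $e_3$, contrary to $b\neq0$.

Thus $\rho_1=mw$ and $\rho_2=rw$ for a fixed real covector $w\ne0$, with $w\wedge(mA+rC)=0$. Since $A$ has rank two, $w\wedge A\neq0$, and $r=0$ implies $m=0$. We conclude that the solutions of (\ref{hom}) are the multiples of a single map $v\mapsto w(v)Z$, where either $Z=0$ or
\begin{equation}
Z=(0,m,e_3),\qquad w\wedge(mA+C)=0 .
\label{Z}
\end{equation}
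When $Z=0$ we take any $w\neq0$.

For $K=0$ this finishes the argument. We have $L(x)=L_0+\lambda(x)\,w\otimes Z$ with $L_0$ constant, so the image of every $L(x)$ contains the plane $P=L_0(\ker w)$. Let $W$ be the span of all these images. Then $\Theta$ takes values in $W$, and so does $d\Theta$. By (\ref{MC}) we get $[P,W]\subset W$, which the Lemma forbids.

For $K\ne0$, assume that $df\ne0$ on some open set, so that $\kappa$ ranges over an interval. By linearity of (\ref{lin}),
\begin{equation}
L=L_0+\kappa L_1+\lambda\,w\otimes Z ,
\label{L}
\end{equation}
where $L_0$ and $L_1$ are constant, $L_1$ takes values in $\mathfrak k$, and $\lambda$ is a smooth function. Substituting in (\ref{MC}) and using $d\kappa=2\kappa\mu$, we obtain
\begin{equation}
\Phi(\kappa,\lambda)+(d\lambda\wedge w)\,Z=0,
\label{full}
\end{equation}
where
\begin{equation}
\Phi(v,v')=[Lv,Lv']_\kappa-L\ev[Lv,Lv']+2\kappa\,\big(\mu(v)L_1v'-\mu(v')L_1v\big)
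\label{Phi}
\end{equation}
and $\mu(v)$ is the middle component of $Lv$. The bracket in (\ref{Phi}) is affine in $\lambda$, and $\ev[Z,L_0v]=(m+J)v$. Therefore
\begin{equation}
\Phi=\Phi_0(\kappa)+\lambda\,\Phi_1(\kappa)-\lambda^2\,(w\wedge wJ)\,Z
\end{equation}
with $\Phi_0$ and $\Phi_1$ polynomial in $\kappa$.

Suppose that $\Phi_0$ and $\Phi_1$ take values in $\RR Z$ for all $\kappa$. This is automatic when $Z=0$, since then $\Phi_1=0$ and $\Phi_0$ vanishes on an interval. Put $\kappa=0$ in (\ref{L}) and (\ref{Phi}). For every real $\lambda$ the bracket $[Lv,Lv']$ then lies in $W=L_0\RR^3+\RR Z$. Taking $v\in\ker w$ and $\lambda=0,1$, we find $[P,W]\subset W$ for $P=L_0(\ker w)$, against the Lemma.

So $Z\ne0$, and some component of (\ref{full}) modulo $Z$ is a non-trivial polynomial relation $q_0(\kappa)+\lambda q_1(\kappa)=0$. Since $\kappa$ fills an interval, $q_1\not\equiv0$. On a smaller open set $\lambda$ is thus a rational function of $\kappa$, and (\ref{full}) becomes an identity of rational functions,
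\begin{equation}
\Phi(\kappa,\lambda(\kappa))+2\kappa\lambda'(\kappa)\,(\mu\wedge w)\,Z=0 .
\label{rat}
\end{equation}
Note that $\mu\wedge w$ does not involve $\lambda$. If $\lambda$ is regular at $\kappa=0$, then $\Phi(0,\lambda(0))=0$. The image of $L_0+\lambda(0)\,w\otimes Z$ is then a subalgebra, and taking it as both $P$ and $W$ contradicts the Lemma.

Hence $\lambda$ has a pole at $\kappa=0$, say of order $N$. In (\ref{rat}) the factor $\lambda^2$ has a pole of order $2N$, while all other terms have poles of order at most $N$. So $w\wedge wJ=0$. As $wJ$ is orthogonal to $w$, this means $wJ=0$, and we may take $w(v)=v_3$. Now (\ref{Z}) gives $(m-2i)\beta=0$. Thus $\beta=0$, and $\alpha\neq0$ because $A$ has rank two. On the pair $(e_1,e_2)$ the only term of (\ref{rat}) that can have a pole is
\[
-\lambda\,w(\ev[Le_1,Le_2])\,Z=2\lambda\,({\rm Im}\,\alpha)\,Z ,
\]
so $\alpha$ is real.

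We are left with $\Omega^1=-\alpha\sigma^2$ and $\Omega^2=\alpha\sigma^1+\sigma^3$. With the help of (\ref{S1}), the first two equations of (\ref{S2}) read
\begin{align*}
\alpha\,\mu\wedge\sigma^2-\psi\wedge\sigma^3+(\alpha^2+\kappa)\,\sigma^2\wedge\sigma^3&=0,\\
\mu\wedge(\alpha\sigma^1+\sigma^3)-(1+\alpha^2+\kappa)\,\sigma^3\wedge\sigma^1&=0 .
\end{align*}
In the basis $\sigma^i$ they give $\mu_1=\mu_2=\psi_1=0$, $\alpha\mu_3=1+\alpha^2+\kappa$ and $\psi_2=-1$. From $\psi=-\sigma^2+\psi_3\sigma^3$ and (\ref{S1}) we get $d\psi(e_1,e_2)=1$. The third equation of (\ref{S2}) gives $d\psi(e_1,e_2)=-\alpha^2-\kappa$. So $\kappa=-1-\alpha^2$ is constant, contrary to $df\ne0$. This completes the last case.

If $|f|$ is locally constant on $U^*$, or if $n$ is locally a hedgehog there, then $|\nabla n|$ cannot tend to zero at a boundary point of a component of $U^*$. Such a component is open and closed in $U$, hence equal to $U$. We have proved the following classification.

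\medskip
\noindent{\bf Theorem 1.} {\it Let $n$ be a smooth non-parallel director field with torsion of fixed shape, that is, a quasi-uniform distortion, on a connected open set of a 3D space of constant curvature $K$.

(a) If $K=0$, then either $n$ is the hedgehog (\ref{hog}), or $D$ is teleparallel and $n$ is given by (\ref{nu}) and (\ref{sol}) near every point where $\nabla n\ne0$.

(b) If $K\ne0$, then $n$ is uniform, or it is a pure splay normal to parallel totally umbilic surfaces, or it is a pure bend normal to totally geodesic surfaces.

Conversely, each of these local models has torsion of fixed shape.}

\medskip
By (\ref{modes}), every ratio of splay to twist to bend occurs locally in flat space. Apart from the hedgehog, the biaxial splay must then equal $\frac12\sqrt{{\rm splay}^2+{\rm twist}^2}$.

Let us now ask which of these textures fill $\RR^3$. We allow a closed set $\Sigma$ of defects with zero one-dimensional Hausdorff measure, for instance isolated points, and take $U=\RR^3\setminus\Sigma$. Then $U$ is connected, the complement of $\Sigma$ in any plane is connected, and $\Sigma$ contains no line.

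Assume that $n$ is not a hedgehog. Take $x_1\in U^*$, and let $\Pi$ be the whole plane of the family (\ref{sol}) through $x_1$. On $\Pi$, near $x_1$, we have
\begin{equation}
n=n(x_1),\qquad h\,|\nabla n|=1,
\label{leaf}
\end{equation}
where $h$ is an affine function on $\Pi$. Let $G$ be the interior, in $\Pi\setminus\Sigma$, of the set where (\ref{leaf}) holds.

Let $y\in\Pi\setminus\Sigma$ be a limit point of $G$. By continuity (\ref{leaf}) holds at $y$, so $y\in U^*$ and (\ref{sol}) applies near $y$. The local level set $n=n(y)$ is a piece of a plane and contains an open part of $\Pi$, so that plane is $\Pi$. On it $1/|\nabla n|$ is affine near $y$ and agrees with $h$ on an open set. Hence $y\in G$, and by connectedness $G=\Pi\setminus\Sigma$.

Two such planes must be parallel. Otherwise they would meet at a point outside $\Sigma$, where the non-zero map $\nabla n$ would annihilate both of them. Choose the $z$ axis normal to these planes. The horizontal derivatives of $n$ vanish on $U^*$, and trivially on the rest of $U$. So $n$ is a function of $z$ alone, and it is smooth for all $z$ because every plane meets $U$. Finally $n\cdot e_z=\pm a_3$ on $U^*$, so its derivative vanishes everywhere. Therefore
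\begin{equation}
n=\cos\varphi\;e_z+\sin\varphi\;\hat r,\qquad \hat r=(\cos\theta(z),\sin\theta(z),0),
\label{hel}
\end{equation}
with a constant cone angle $0<\varphi<\pi$ and a smooth twist angle $\theta$.

Put $t=(-\sin\theta,\cos\theta,0)$ and $l=n\times t$. For any $\theta$ we have $\nabla n=\theta'\sin\varphi\;t\otimes dz$ and $e_z=\sin\varphi\;l+\cos\varphi\;n$. So all the fields (\ref{hel}) are quasi-uniform, as was observed in \cite{PA}. Substitution in (\ref{T}) gives the helical torsion
\begin{equation}
T=\theta'\sin\varphi\,\big[(n\wedge dz)\otimes t+(dz\wedge t)\otimes n\big].
\label{Thel}
\end{equation}
We have obtained the global form of the classification.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\Sigma\subset\RR^3$ be a closed set, possibly empty, of zero one-dimensional Hausdorff measure. A smooth non-constant director field on $\RR^3\setminus\Sigma$ has torsion of fixed shape if and only if it is a hedgehog centred in $\Sigma$ or, in suitable axes, a heliconical field (\ref{hel}). In particular, every such field without defects is splay-free and teleparallel, and has the helical torsion (\ref{Thel}).}

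\medskip
The hypothesis on $\Sigma$ cannot be dropped, since the planar spirals of \cite{PV1} are singular only on a line. Constant $\theta'$ gives Virga's uniform textures, and $\varphi=\pi/2$ gives the twisted nematic of \cite{GA}.

We turn to the geodesics of $D$ in the teleparallel textures. In the solution (\ref{sol}) put $t=\gamma'$ and $l=\gamma\times\gamma'$, and let $k_g=t'\cdot l$ be the geodesic curvature of $\gamma$. From (\ref{D}) we have $Dt=k_g\,l\,ds$ and $Dl=-k_g\,t\,ds$. The parallel unit fields are therefore
\begin{equation}
u(s)=\cos\eta\;n+\sin\eta\,(\cos\chi\;t+\sin\chi\;l),\qquad\chi=\chi_0-\int k_g\,ds ,
\end{equation}
with $\eta$ and $\chi_0$ constant. The geodesics are the solutions of $\dot x=u$, so a test particle keeps a constant angle $\eta$ with the director. If $\nu\cdot u=0$ initially, it moves on a straight line in one of the planes. Otherwise $\dot s=f\,\nu\cdot u$, and its path solves the linear system
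\begin{equation}
\frac{dx}{ds}=\frac{p'-\nu'\cdot x}{\nu\cdot u}\;u .
\end{equation}

For the space-filling textures (\ref{hel}) we have $\chi=\chi_0-\theta\cos\varphi$, and the motion along the axis separates:
\begin{equation}
\dot z=\cos\eta\cos\varphi+\sin\eta\sin\varphi\,\sin\big(\chi_0-\theta(z)\cos\varphi\big).
\label{z}
\end{equation}
The other two coordinates follow by quadrature, since $u$ depends only on $z$.

Take a constant pitch, $\theta=kz$ with $k\ne0$. For the pure twist $\varphi=\pi/2$, $\dot z$ is constant and the horizontal velocity rotates uniformly, so the paths are circular helices or straight lines. For $0<\varphi<\pi/2$ we may assume $0\le\eta\le\pi/2$, by reversing time if necessary. If $\eta+\varphi<\pi/2$, then $\dot z\geq\cos(\eta+\varphi)>0$ and the particle crosses the whole crystal. If $\eta+\varphi\ge\pi/2$, the right side of (\ref{z}) has periodically repeated zeros. The particle is then trapped in a slab of thickness at most $2\pi/(|k|\cos\varphi)$.

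The quantities considered in \cite{GA} can also be found exactly for all the textures (\ref{hel}). The torsion vector used there is
\begin{equation}
\nabla^2n-\nabla({\rm div}\,n)=\sin\varphi\,(\theta''\,t-\theta'^2\,\hat r),
\end{equation}
which reduces to $-k^2n$ for the pure twist of constant pitch. We write the strain metric as $g_{ij}=\delta_{ij}+\varepsilon(n_{i,j}+n_{j,i})$, where the constant $\varepsilon$ fixes the normalisation of the strain. With $x_\perp$ the horizontal part of $x$, completing the square gives
\begin{equation}
g=\big|d(x_\perp+\varepsilon\sin\varphi\;\hat r)\big|^2+(1-\varepsilon^2\theta'^2\sin^2\varphi)\,dz^2 .
\end{equation}
This metric is flat wherever it is positive definite. Its geodesics are the curves along which
\begin{equation}
x_\perp+\varepsilon\sin\varphi\;\hat r\qquad\text{and}\qquad\int\sqrt{1-\varepsilon^2\theta'^2\sin^2\varphi}\;dz
\end{equation}
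are affine functions of time. For constant pitch they combine a uniform drift with a circular motion. Cubic curves of the kind found in \cite{GA} appear on expanding them to third order in the twist angle.

We close by comparing the constant torsion used for blue phases \cite{DP} with the variable torsion of twisted nematics. In flat space the magnitude of the torsion (\ref{Thel}) contains an arbitrary function. In curved space Theorem 1 shows that any twist makes the magnitude of a torsion of fixed shape constant. For $K>0$ the only uniform distortion is the constant double twist, with no splay, bend or biaxial splay \cite{SE}. The ideal blue phase \cite{SWM} is therefore the only twisted texture with torsion of fixed shape on any domain of the three-sphere.

\section*{Acknowledgement}
The use of moving frames for director fields follows \cite{SE,PA}, and the idea of relating quasi-uniformity to Lie algebras appears in \cite{PA}. The planes in (\ref{sol}) extend the straight characteristics found for planar fields in \cite{PV2}.

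\end{document}
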